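\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\slz}{\widetilde{SL_2(\Z)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Equivariant quantum $D$-modules]{Quantum $D$-modules equivariant for the punctured torus mapping class group}
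\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which simple strongly equivariant quantum $D$-modules on a simply connected semisimple group have finite orbit under the mapping class group $\slz$ of the punctured torus, when $q$ is generic. A simple module is fixed by a power of a Dehn twist if and only if it is a quantum character sheaf. It has finite orbit if and only if it and its quantum Fourier transform are both character sheaves, and this happens exactly when all its isotypic components are finite-dimensional.

It follows that every $\slz$-equivariant module of finite length produces finite-dimensional representations of the elliptic braid groups extended by $\slz$. No holonomicity assumption is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple complex group, let $q\in\C^\times$ be transcendental, and let $U=U_q(\mathfrak g)$. The algebra $D_q(G)$ of quantum differential operators on $G$ is generated by two copies of the braided dual of $U$, with canonical elements $X$ and $Y$. Brochier and Jordan \cite{BJ} showed that the mapping class group $\Gamma=\slz$ of the punctured torus acts on this algebra. The action is generated by the \emph{quantum Fourier transform} $A$ and the Dehn twist $B$:
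\[
A\cdot X=Y,\quad A\cdot Y=YX^{-1}Y^{-1},\qquad B\cdot X=X,\quad B\cdot Y=YX^{-1}.
\]
They proposed the study of $\Gamma$-equivariant $D_q(G)$-modules, expecting the braided dual, with the Fourier transform of Lyubashenko and Majid \cite{LM}, to be an example.

For finite-dimensional factorizable ribbon Hopf algebras this expectation was confirmed by Faitg \cite{F}. For generic $q$ it fails: on the braided dual, the quantum traces of one canonical element act locally finitely, while those of the other act without torsion. The purpose of this paper is to find the modules which take its place.

Throughout, \emph{module} means strongly equivariant $D_q(G)$-module. These form the category attached to the closed torus in \cite{BZBJ2}, and they include the braided dual. For a finite-dimensional $U$-module $V$, put $M(V)=(M\ot V)^U$. The quantum traces of $X$ span a copy $Z$ of the center of $U$. Following \cite{GJV}, we call a simple module $M$ a \emph{character sheaf} if $Z$ acts locally finitely on every $M(V)$. Our first result is that this property is detected by the mapping class group.

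\begin{thm}\label{thm:twist}
A simple module $M$ satisfies $(B^k)^*M\cong M$ for some $k\neq0$ if and only if it is a character sheaf. In that case one can take $k$ to be the order of the Weyl group.
\end{thm}

Call $M$ \emph{finite} if every $M(V)$ is finite-dimensional. Our main result is the following:

\begin{thm}\label{thm:main}
For a simple module $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item the isomorphism class of $M$ has finite orbit under $\Gamma$;
\item this class is fixed by nonzero powers of both $B$ and $ABA^{-1}$;
\item $M$ and its quantum Fourier transform $A^*M$ are character sheaves;
\item $M$ is finite.
\end{enumerate}
For each $V$, only finitely many such $M$, up to isomorphism, have $M(V)\neq0$.
\end{thm}

The elliptic braid group $B_n(T^2\backslash disc)$ acts on $M(V^{\ot n})$ \cite{J,BJ}, and this space is usually infinite-dimensional. For modules of finite length, equivariance under $\Gamma$ forces it to be finite-dimensional:

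\begin{cor}\label{cor:main}
The composition factors of $\Gamma$-equivariant modules of finite length are precisely the finite simple modules. For such an equivariant module $M$, each $M(V^{\ot n})$ is a finite-dimensional representation of $\Gamma\ltimes B_n(T^2\backslash disc)$.
\end{cor}

Here finite length refers to the underlying module. In Section~\ref{sec:mcg} we construct nonzero finite modules, for instance for $SL_r$ and for $E_8$.

Condition (c) is the quantum form of Lusztig's characterization of cuspidal sheaves on a Lie algebra by their Fourier transforms \cite{L}. Classical cuspidal $D$-modules were used by Calaque, Enriquez and Etingof \cite{CEE} to obtain finite-dimensional representations of Cherednik algebras. Quantum character sheaves were introduced by Gunningham, Jordan and Vazirani \cite{GJV}, who also formulated conjectures about the cuspidal ones. We do not rely on these conjectures, nor on the theory of holonomic modules developed in \cite{JR}.

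Our method is to cut the torus into an annulus. This describes modules in terms of the projective functors of Bernstein and Gelfand \cite{BG}, and allows one to use $Z$ as a Harish-Chandra subalgebra, as in \cite{DFO}. The main step, in Section~\ref{sec:transl}, shows that the extreme components of the quantum traces of $Y$ are invertible away from certain walls. Applied at closed points of $\operatorname{Spec}Z$, this gives the finiteness results of Section~\ref{sec:finite}. Applied at the other points, it gives Theorem~\ref{thm:twist}, which is proved in Section~\ref{sec:twist}.

Our results characterize the finite simple modules but do not enumerate them, and they do not cover modules which are not strongly equivariant. We also have not decided whether any of the representations in Corollary~\ref{cor:main} leads to a faithful representation of a genus one mapping class group.

\section{The annulus, the torus and their weight spaces}\label{sec:setup}

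Let $T$, $W$ and $P\supset Q$ be the maximal torus, the Weyl group, and the weight and root lattices. Write $q=e^\hbar$ and $q^r=e^{r\hbar}$. We take $U$ in its simply connected form, and denote by $U'$ its ad-locally finite part. Let $\cA$ be the category of finite-dimensional $U$-modules of type one, with braiding $\beta$.

For a field $K\supset\C$, the group $P_\Q$ acts freely on $T(K)$. We write this action additively:
\[
(\lambda+x)^\mu=\lambda^\mu q^{2(x,\mu)}\qquad(\lambda\in T(K),\ x\in P_\Q,\ \mu\in P).
\]
The Harish-Chandra isomorphism identifies $Z$ with $\C[T]^W$. We write $\bar\lambda$ for the image of $\lambda$ in $T/W$, and $K_\lambda$ for $K$ viewed as a $Z$-module through $\lambda$.

Let $\Delta(\lambda)$ be the Verma module on whose highest weight vector the Cartan generator $K_{2\mu}$ acts by $(\lambda-\rho)^\mu$. Its central character is $\bar\lambda$, and $\Delta(\lambda)\ot V$ has a Verma flag with factors $\Delta(\lambda+\nu)$, for $\nu$ running over the weights of $V$. When Verma modules are used we take $K$ algebraically closed, and choose the necessary square roots once in each coset $\lambda+P$.

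Let $\cH$ be the category with the same objects as $\cA$, and with
\[
\Hom_\cH(V,V')=(U'\ot\Hom_\C(V,V'))^U.
\]
Such a morphism gives a $U$-linear map $N\ot V\to N\ot V'$ for each $U$-module $N$. Composition of the functors $-\ot V$ makes $\cH$ monoidal, and we write its product by juxtaposition, so that $VV'=V\ot V'$. The algebra $Z=\End_\cH(1)$ acts on each object on the left, through $N$, and on the right, through $N\ot V$.

We use two theorems of Joseph and Letzter: separation of variables, and the fact that the annihilator of a Verma module is generated by its intersection with the center. In our notation they read as follows.

\begin{thm}[\cite{JL1,JL2}; see also \cite{Jo}]\label{thm:JL}
The left $Z$-module $\Hom_\cH(V,V')$ is free of rank $\dim\Hom_T(V,V')$. For every $\lambda\in T(K)$, the evaluation map
\begin{equation}\label{eq:ev}
K_\lambda\ot_Z\Hom_\cH(V,V')\longrightarrow\Hom_U(\Delta(\lambda)\ot V,\Delta(\lambda)\ot V')
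\end{equation}
is injective.
\end{thm}

For generic $\lambda$ the Verma flag of $\Delta(\lambda)\ot V$ splits. Hence the left and right actions of $z\in Z\ot K$ on $V$ satisfy
\begin{equation}\label{eq:char}
\prod_\nu\big(z_{\rm right}-z(\,\cdot+\nu)_{\rm left}\big)=0,\qquad
\prod_\nu\big(z_{\rm left}-z(\,\cdot-\nu)_{\rm right}\big)=0.
\end{equation}
Here $\nu$ runs over the \emph{distinct} weights of $V$, and the coefficients of the expanded products are $W$-invariant. In particular, morphism spaces are finitely generated over $Z$ on the right as well.

For $\chi=\bar\lambda$, let $\hat Z_\chi$ be the completion of $Z\ot K$ at $\chi$, with maximal ideal $\m_\chi$. Extend scalars to $\hat Z_\chi$ on the left and split idempotents. By \eqref{eq:char}, the right action decomposes $V$ as $\bigoplus_{\chi'}V_{\chi\chi'}$, where $\chi'$ runs over the points $\overline{\lambda+\nu}$, and
\[
(VV')_{\chi\chi''}=\bigoplus_{\chi'}V_{\chi\chi'}V'_{\chi'\chi''}.
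\]
A direct summand $\Phi$ of some $V_{\chi\chi'}$ is called a \emph{projective functor} from $\chi$ to $\chi'$. We write $\Delta(\lambda)\Phi$ for the corresponding summand of $\Delta(\lambda)\ot V$. The following is the argument of \cite{BG}, which we recall in the form we need.

\begin{lem}\label{lem:BG}
\begin{enumerate}[(a)]
\item There are finitely many indecomposable projective functors from $\chi$ to $\chi'$, up to isomorphism.
\item Suppose that $\Delta(\lambda)\Phi$ and $\Delta(\lambda)\Phi'$ have the same Verma multiplicities for every $\lambda$ over $\chi$. Then $\Phi\cong\Phi'$, and a morphism $\Phi\to\Phi'$ is invertible as soon as it is surjective on one such $\Delta(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\lambda$ over $\chi$ with $W\lambda\cap(\lambda+Q_+)=\{\lambda\}$. Then $\Delta(\lambda)$ is projective in category $\mathcal O$, and the target of \eqref{eq:ev} has dimension $\dim\Hom_T(V,V')$. So \eqref{eq:ev} is bijective. Thus $\Phi\mapsto\Delta(\lambda)\Phi$ preserves indecomposability and is injective on isomorphism classes. Its values are projective objects of $\mathcal O$ with generalized central character $\chi'$ and weights in a fixed coset of $P$. At most $|W|$ of these are indecomposable, and by BGG reciprocity a projective object is determined by its Verma multiplicities. This proves (a) and the first part of (b).

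For the second part we may assume $\Phi=\Phi'$. A surjective endomorphism of $\Delta(\lambda)\Phi$ is invertible. By Theorem~\ref{thm:JL}, the finite-dimensional algebra $\End(\Phi)/\m_\chi$ embeds in $\End(\Delta(\lambda)\Phi)$, for any $\lambda$ over $\chi$. The given morphism is therefore invertible modulo $\m_\chi$, and hence invertible.
\end{proof}

\begin{defi}
The category $\cT$ has the same objects as $\cA$. The space $\Hom_\cT(V,V')$ is spanned by symbols $[E,f]$, linear in $f\in\Hom_\cH(EV,V'E)$, subject to
\[
[E,h\circ(g\,1_V)]=[E',(1_{V'}g)\circ h]
\]
for $g:E\to E'$ and $h:E'V\to V'E$ in $\cH$. Composition is given by
\[
[E',f']\circ[E,f]=[E'E,(f'1_E)\circ(1_{E'}f)].
\]
\end{defi}

This is the horizontal trace of $\cH$ in the sense of \cite{BHLZ}. The category $\cH$ is the skein category of the annulus, and $\cT$ is that of the torus obtained by gluing its two boundary circles; $E$ colors the strand which crosses the seam. We use the following dictionary, which results from \cite{BZBJ1,BZBJ2,C}. The assignment $M\mapsto(V\mapsto M(V))$ identifies modules with linear functors from $\cT$ to vector spaces, and $\Gamma$ acts by mapping classes of the torus fixing the disc which contains the marked points. In particular:

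\begin{itemize}
\item $Z$ is spanned by the loops parallel to the seam. The Fourier transform carries it onto the span of the transverse loops
\[
y_E=[E,\beta_{E,V}]\in\End_\cT(V),
\]
which therefore commute with each other.
\item After replacing $B$ by $B^{-1}$ if necessary, the Dehn twist along the seam is
\[
B[E,f]=[E,f\circ(\xi_E1_V)].
\]
Here $\xi_E\in\End_\cH(E)$ is the double braiding times the ribbon twist of $E$. If $E$ is simple with highest weight $\omega$, then $\xi_E$ acts on $\Delta(\lambda+\omega)\subset\Delta(\lambda)\ot E$ by $\lambda^\omega q^{(\omega,\omega)}$.
\end{itemize}

Since $\Hom_\cH(EV,V'E)$ is finite over $Z$ on both sides, the $Z$-finite vectors in a module form a submodule. So a simple module is a character sheaf as soon as some $M(V)$ contains a nonzero $Z$-finite vector.

Now fix $V$ and put $\cS=\End_\cT(V)$. If $M$ is simple and $M(V)\ne0$, then $M(V)$ is a simple $\cS$-module which determines $M$. The two actions of $Z$ on $V$ give the same map $Z\to\cS$, by the defining relation with $E=E'=1$. Completing the spaces $\Hom_\cH(EV,VE)$ therefore gives
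\[
\hat Z_\chi\ot_Z\cS=\bigoplus_{\chi'}\cS_{\chi\chi'}.
\]
The space $\cS_{\chi\chi'}$ is spanned by the symbols $[\Phi,f]$, with $\Phi$ a projective functor from $\chi$ to $\chi'$ and $f:\Phi V_{\chi'\chi'}\to V_{\chi\chi}\Phi$. These obey the same rules as before. The component of $[E,f]$ in $\cS_{\chi\chi'}$ is given by $E_{\chi\chi'}$ and the corresponding block of $f$.

Components multiply like matrix entries. If $K=\C$ and $L=\bigoplus L_\chi$ is an $\cS$-module which is the sum of its generalized eigenspaces for $Z$, then $\cS_{\chi\chi'}$ maps $L_{\chi'}$ to $L_\chi$. Since it is enough to use indecomposable $\Phi$, Lemma~\ref{lem:BG}(a) gives:

\begin{cor}\label{cor:fin}
The bimodule $\cS_{\chi\chi'}$ is finitely generated over $\hat Z_\chi$ and over $\hat Z_{\chi'}$. The right $\cS$-module $\cP_\lambda=K_\lambda\ot_Z\cS$ is the direct sum of generalized eigenspaces $\cP_{\lambda,\chi'}$, finite-dimensional over $K$, with $\chi'$ in the image of $\lambda+P$.
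\end{cor}

\section{Translation operators}\label{sec:transl}

Let $\|V\|$ be the largest norm of a weight of $V$. For $\omega\in P$, let $E_\omega$ be the simple object of $\cA$ with extreme weight $\omega$.

\begin{defi}
We denote by $t(\lambda,\omega)$ the component of $y_{E_\omega}$ in $\cS_{\bar\lambda,\overline{\lambda+\omega}}$. The pair $(\lambda,\omega)$ is \emph{regular} if $w\omega=\omega$ for every $w\in W$ such that
\[
w\lambda=\lambda+\nu\quad\text{for some }\nu\in P\text{ with }|\nu|\le\|V\|+2|\omega|.
\]
\end{defi}

The main result of this section is:

\begin{prop}\label{prop:transl}
Let $(\lambda,\omega)$ be regular, and put $\chi=\bar\lambda$ and $\chi'=\overline{\lambda+\omega}$. Then $t=t(\lambda,\omega)$ has an inverse in $\cS_{\chi'\chi}$. Moreover $t\,\m_{\chi'}=\m_\chi t$, and
\begin{equation}\label{eq:Bt}
B(t)\equiv\lambda^\omega q^{(\omega,\omega)}\,t\pmod{\m_\chi t}.
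\end{equation}
\end{prop}

\begin{proof}
Put $E=E_\omega$, $\Theta=E_{\chi\chi'}$ and $\Theta^*=(E^*)_{\chi'\chi}$. Then $t=[\Theta,c]$, where
\[
c:\Theta V_{\chi'\chi'}\longrightarrow V_{\chi\chi}\Theta
\]
is a block of $\beta_{E,V}$. We show that $\Theta$ and $c$ are invertible.

Suppose that $w\lambda=\lambda+\eta$ with $|\eta|\le\|V\|+2|\omega|$. Then $w\omega=\omega$, and evaluating the character $\omega$ on both sides gives $(\eta,\omega)=0$. Note also that $\omega$ is the only weight $\epsilon$ of $E$ with $(\epsilon,\omega)\geq(\omega,\omega)$. Let $I$ be the multiset of weights $\nu$ of $V$ with $\lambda+\nu\in W\lambda$. We deduce:
\begin{enumerate}[(i)]
\item $I$ is orthogonal to $\omega$. It is also the multiset of weights $\nu$ of $V$ with $\lambda+\omega+\nu\in W(\lambda+\omega)$.
\item $\Delta(\lambda+\nu)\Theta=\Delta(\lambda+\nu+\omega)$ for $\nu\in I\cup\{0\}$. Indeed, if $w(\lambda+\omega)=\lambda+\nu+\epsilon$, take $\eta=\nu+\epsilon-w\omega$. We find $w\omega=\omega$ and $(\epsilon-\omega,\omega)=0$, so $\epsilon=\omega$.
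\item $\Delta(\lambda+\omega)\Theta^*=\Delta(\lambda)$, by taking $\eta=\omega-\epsilon$.
\end{enumerate}
The same holds for every $W$-conjugate of $(\lambda,\omega)$. By Lemma~\ref{lem:BG}(b), $\Theta^*$ is inverse to $\Theta$. The source and target of $c$ have the same Verma multiplicities, so it remains to check that $c$ is surjective on one Verma module. We may thus assume that $\omega$ is dominant.

Let $\delta\in\Delta(\lambda)$ and $e\in E$ be highest weight vectors, so that $\delta\ot e$ generates $\Delta(\lambda)\Theta$. Let $\pi$ be the projection of $\Delta(\lambda)\ot V$ onto $N=\Delta(\lambda)V_{\chi\chi}$. As $v$ runs over a basis of the weight spaces indexed by $I$, the vectors $\pi(\delta\ot v)$ generate the successive steps of a Verma flag of $N$. By (ii), the $\chi'$-components of the vectors $\pi(\delta\ot v)\ot e$ generate the successive steps of a Verma flag of $N\Theta$.

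For such a vector $v$, the triangular form of the $R$-matrix gives
\[
\beta(e\ot v)=a\,v\ot e+\sum v'\ot e',\qquad a\neq0,
\]
where each $e'$ has weight different from $\omega$. The weight of each $v'$ then pairs positively with $\omega$. By (i), $\delta\ot v'$ has a weight which does not occur in $N$, so $\pi(\delta\ot v')=0$. Hence the $U$-linear map
\[
(\pi\ot1)(1\ot\beta):\Delta(\lambda)\Theta\ot V\longrightarrow N\ot E
\]
sends $\delta\ot e\ot v$ to $a\,\pi(\delta\ot v)\ot e$. Its $\chi'$-component is therefore surjective, and this component is the value of $c$ on $\Delta(\lambda)$.

Thus $t=[\Theta,c]$ is invertible. As $\Theta$ is invertible, both $\hat Z_\chi$ and $\hat Z_{\chi'}$ map isomorphically onto $\End(\Theta)$, which gives $t\,\m_{\chi'}=\m_\chi t$. Finally, $\xi_E$ acts on $\Theta$ by an element of $\hat Z_\chi$, whose value at $\chi$ is its eigenvalue on $\Delta(\lambda)\Theta$. This is \eqref{eq:Bt}.
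\end{proof}

\begin{cor}\label{cor:transl}
For any field $K\supset\C$ and any regular pair $(\lambda,\omega)$ with $\lambda\in T(K)$, left multiplication by $t(\lambda,\omega)$ is a $K$-linear isomorphism of right $\cS$-modules $\cP_{\lambda+\omega}\to\cP_\lambda$.
\end{cor}

\begin{proof}
The component $t(\lambda,\omega)$ is defined over $K$, and the assertion can be checked over the algebraic closure.
\end{proof}

\section{Finite modules}\label{sec:finite}

In this section $K=\C$. For $\lambda\in T$, let $W_\lambda$ be the group of $w\in W$ such that $w\lambda=\lambda+\nu_w$ for some $\nu_w\in P$. The map $w\mapsto\nu_w$ is a cocycle, so $\nu_w=wx-x$ for $x=-|W_\lambda|^{-1}\sum_w\nu_w$. This gives a decomposition
\begin{equation}\label{eq:dec}
\lambda=\lambda_0+x,\qquad\lambda_0\in T^{W_\lambda},\quad x\in|W|^{-1}P.
\end{equation}

\begin{prop}\label{prop:bound}
For each $V$ there is a finite set $\Omega_V\subset T/W$ with the following property. If $Z$ and all the $y_E$ act locally finitely on an $\cS$-module $L$, then $L_\chi=0$ for $\chi\notin\Omega_V$.
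\end{prop}

\begin{proof}
Let $x\in P_\Q$ be dominant. Choose a simple root $\alpha$ maximizing $\langle x,\alpha^\vee\rangle$, let $\varpi$ be the corresponding fundamental weight, and put $x_j=x+j\varpi$. For $j\ge0$ and $w\in W$ we have
\[
(x_j-wx_j,\rho)\ge\langle x,\alpha^\vee\rangle\,(\varpi-w\varpi,\rho).
\]
So there is $C>0$, depending only on $V$, such that $|x|>C$ implies
\begin{equation}\label{eq:far}
|wx_j-x_j|>\|V\|+2|\varpi|\qquad\text{whenever }j\geq 0\text{ and }w\varpi\neq\varpi.
\end{equation}

Let $\Omega_V$ consist of those $\bar\lambda$ for which every decomposition \eqref{eq:dec} has $|x|\le C$. For such $\lambda$ the group $W_\lambda$ fixes no nonzero weight, since a large multiple of this weight could be added to $x$. Hence $T^{W_\lambda}$ is finite, and so is $\Omega_V$.

Suppose that $0\neq m\in L_{\bar\lambda}$, where $\lambda=\lambda_0+x$ and $|x|>C$. After conjugating by $W$ we may assume that $x$ is dominant. By \eqref{eq:far}, all the pairs $(\lambda+j\varpi,-\varpi)$ with $j\geq1$ are regular. Let $y=y_{E_{-\varpi}}$. Then $y^jm$ is a sum of terms indexed by paths of central characters
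\[
\bar\lambda,\quad\overline{\lambda+\eta_1},\quad\dots,\quad\overline{\lambda+\eta_1+\dots+\eta_j},
\]
where the $\eta_i$ are weights of $E_\varpi$.

If such a path ends at $\overline{\lambda+j\varpi}$, then $x+\sum\eta_i$ is $W_\lambda$-conjugate to $x_j$, so they have the same norm. But $|\sum\eta_i|\le|j\varpi|$, and $(x,\eta_i)<(x,\varpi)$ unless $\eta_i=\varpi$, because every other weight of $E_\varpi$ lies in $\varpi-\alpha-Q_+$. Hence all the $\eta_i$ equal $\varpi$. The component of $y^jm$ at $\overline{\lambda+j\varpi}$ is therefore
\[
t(\lambda+j\varpi,-\varpi)\cdots t(\lambda+\varpi,-\varpi)\,m,
\]
which is nonzero by Proposition~\ref{prop:transl}. So the vectors $y^jm$ involve infinitely many central characters, contradicting the local finiteness of $y$.
\end{proof}

\begin{cor}\label{cor:finite}
A simple module $M$ is finite if and only if $M$ and $A^*M$ are character sheaves. For each $V$, there are finitely many finite simple modules with $M(V)\neq0$, up to isomorphism.
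\end{cor}

\begin{proof}
If $M$ is finite, then $M$ and $A^*M$ are clearly character sheaves. Conversely, suppose they are, and that $L=M(V)\neq0$. Choose an eigenvector $m\in L_\chi$ for $Z$. Since $L$ is simple, $L_{\chi'}=\cS_{\chi'\chi}m$, which is finite-dimensional by Corollary~\ref{cor:fin}. By Proposition~\ref{prop:bound} it vanishes unless $\chi'\in\Omega_V$. So $L$ is finite-dimensional.

The module $L$, and hence $M$, is determined by the simple $\cS_{\chi\chi}$-module $L_\chi$. This is a quotient of the finite-dimensional module $\cS_{\chi\chi}/\cS_{\chi\chi}\m_\chi$, with $\chi\in\Omega_V$, which leaves finitely many possibilities.
\end{proof}

\section{Dehn twists and character sheaves}\label{sec:twist}

In this section we prove Theorem~\ref{thm:twist}. In one direction, the Dehn twist is implemented by a Gaussian function of the central character.

\begin{prop}\label{prop:gauss}
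If $M$ is a character sheaf, then $(B^{|W|})^*M\cong M$.
\end{prop}

\begin{proof}
Since $M$ is simple, all characters of $Z$ occurring in it come from a single coset $\lambda+P$. Write $\lambda=\lambda_0+x$ as in \eqref{eq:dec}. On the formal neighborhoods of the points $\lambda+\mu$, with formal coordinate $h\in P_\C$, define
\[
\theta(\lambda+\mu+h)=\lambda_0^{\mu}\,q^{(x+\mu+h,\,x+\mu+h)}.
\]
Then $\theta(p+\nu)=p^\nu q^{(\nu,\nu)}\theta(p)$ for $\nu\in P$, and $\theta(wp)=\lambda_0^{\nu_w}\theta(p)$ for $w\in W_\lambda$. The map $w\mapsto\lambda_0^{\nu_w}$ is a character of $W_\lambda$. So $\theta^{|W|}$ is $W_\lambda$-invariant, and defines a unit $\theta_\chi\in\hat Z_\chi$ for each $\chi$ in the image of $\lambda+P$.

On $E_{\chi\chi'}$ we have $\xi_E^{|W|}=\theta_\chi^{-1}\theta_{\chi'}$. Indeed, both sides agree on $\Delta(p)\ot E=\bigoplus\Delta(p+\nu)$ at the generic point $p$ of a formal neighborhood, and Theorem~\ref{thm:JL} applies. Hence $B^{|W|}$ acts on components by $a\mapsto\theta_\chi^{-1}a\,\theta_{\chi'}$. Multiplication by $\theta_\chi$ on the spaces $M(V)_\chi$ gives the required isomorphism.
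\end{proof}

For the converse we need a statement about difference modules. Let $\Sigma\subset T$ be an irreducible closed subvariety, with function field $K$ and generic point $\lambda\in T(K)$. Each $\mu\in P$ with $\Sigma+\mu=\Sigma$ defines an automorphism $\sigma_\mu$ of $K$, with $\sigma_\mu(\lambda)=\lambda+\mu$. For a group $\Lambda$ of such weights, let $K\rtimes\Lambda$ be the skew group algebra, with basis $(u_\mu)$. It is a Noetherian domain.

The next lemma combines a determinant argument of the kind used by Vafa \cite{V} with valuations on crossed products, in the spirit of Brookes and Groves \cite{BrG}.

\begin{lem}\label{lem:torus}
Let $\cN$ be a finitely generated torsion module over $K\rtimes\Lambda$. Suppose that there are an integer $k\neq0$, constants $c_\mu\in\C^\times$ and a $K$-linear automorphism $\phi$ of $\cN$ such that
\begin{equation}\label{eq:phi}
\phi\,u_\mu=c_\mu\lambda^{k\mu}u_\mu\,\phi\qquad(\mu\in\Lambda).
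\end{equation}
Then $\cN=0$.
\end{lem}

\begin{proof}
Suppose $\cN\neq0$. Choose $\Lambda'\subset\Lambda$ of maximal rank such that $\cN$ is not torsion over $R'=K\rtimes\Lambda'$. By hypothesis $\Lambda'$ has infinite index. Let $\cK$ be the skew field of fractions of $R'$, and let $\cN'=\cK\ot_{R'}\cN\neq0$. The operators $u_\mu$ and $\phi$ extend to semilinear automorphisms of $\cN'$.

By maximality, the vectors $u_\mu^jn$, $j\in\Z$, span a finite-dimensional $\cK$-subspace, for each $\mu\in\Lambda$ and $n\in\cN$. Applying this successively to a basis of $\Lambda$, starting from generators of $\cN$, we see that $d=\dim_\cK\cN'$ is finite.

Choose $0\neq g\in\Lambda$ orthogonal to $\Lambda'$. Grade $\C[T]$ by giving the character $\mu$ degree $(g,\mu)$. The homogeneous components are the eigenspaces of translation by $g$, so the ideal of $\Sigma$ is homogeneous. The top degree on $\C[\Sigma]$ extends to a homomorphism $\deg:K^\times\to\Q$, which is the negative of a valuation and is preserved by every $\sigma_\mu$. Extend it to $R'$ by
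\[
\deg\Big(\sum a_\mu u_\mu\Big)=\max_\mu\deg a_\mu.
\]
This is additive on products: order $\Lambda'$, and consider the largest $\mu$ attaining the maximum in each factor. So it extends to a homomorphism $\cK^\times\to\Q$.

Conjugation by $u_g$ preserves $\deg$. So does conjugation by $\phi$, because $\deg\lambda^{k\mu}=0$ for $\mu\in\Lambda'$, and so does any inner automorphism. Consider the group of automorphisms of $\cN'$ which are semilinear over an automorphism of $\cK$ preserving $\deg$. In a fixed basis, the degree of the Dieudonn\'e determinant is a homomorphism from this group to $\Q$. Applying it to \eqref{eq:phi} with $\mu=g$ gives $dk(g,g)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
By Proposition~\ref{prop:gauss}, it remains to rule out a simple module $M$ which is not a character sheaf and satisfies $(B^k)^*M\cong M$. Choose $V$ with $L=M(V)\neq0$, and $m\in L$ whose annihilator in $Z$ is a prime ideal $\p$. This ideal is not maximal. Let $\Sigma$ be an irreducible component of its zero set in $T$, and let $K$ and $\lambda$ be as above. We apply Lemma~\ref{lem:torus} to
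\[
\cN=K_\lambda\ot_ZL=\cP_\lambda\ot_\cS L.
\]

\emph{Step 1: $\cN\neq0$.} We have $L_\p\neq0$, and $L$ is a quotient of $\cS/\cS\p$. So it suffices to show that $\p^{|W|}$ annihilates the left localization $(\cS/\cS\p)_\p$.

The module $\cS/\cS\p$ is the union of the images $C_E$ of the spaces $\Hom_\cH(EV,VE)$. Each $C_E$ is a $(Z,Z/\p)$-bimodule, finite on both sides. Its right torsion submodule has support of dimension less than $\dim\Sigma$, so it vanishes upon left localization at $\p$. The quotient embeds in $C_E\ot_{Z/\p}K_\lambda$. By \eqref{eq:char}, the left action decomposes this space into generalized eigenspaces at the points $\overline{\lambda-\epsilon}$, for $\epsilon$ a weight of $E$.

At most $|W|$ distinct weights give the same point. So \eqref{eq:char} shows that $z^{|W|}$ vanishes on the corresponding eigenspace, for every $z\in Z\ot K$ vanishing at that point and at none of the others. By Zariski density and polarization, this eigenspace is annihilated by $\p_\epsilon^{|W|}$, where $\p_\epsilon\subset Z$ is the ideal of the image of $\Sigma-\epsilon$. The primes $\p_\epsilon$ and $\p$ have the same dimension. So either they are equal, or the eigenspace vanishes upon localization at $\p$. This proves the claim.

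\emph{Step 2: the action of $K\rtimes\Lambda$.} Let $P_0\subset P$ be the stabilizer of $\Sigma$. If $w\lambda=\lambda+\nu$ and $\mu\in P_0$, then applying $\sigma_\mu$ gives $w\mu=\mu$. Thus:
\begin{equation}\label{eq:fix}
\text{if $w\lambda\in\lambda+P$, then $w$ fixes $P_0$ pointwise.}
\end{equation}
In particular $(\lambda+\nu,\omega)$ is regular for all $\nu\in P$ and $\omega\in P_0$.

Choose a basis $\omega_1,\dots,\omega_s$ of a finite index subgroup $\Lambda\subset P_0$, lying in a single closed Weyl chamber; we allow $s=0$. By Corollary~\ref{cor:transl}, the composites
\[
u_i:\cP_\lambda\xrightarrow{\ \sigma_{\omega_i}\ot1\ }\cP_{\lambda+\omega_i}\xrightarrow{\ t(\lambda,\omega_i)\ }\cP_\lambda
\]
are $\sigma_{\omega_i}$-semilinear automorphisms of the right $\cS$-module $\cP_\lambda$.

We check that they commute. Put $\omega=\omega_i+\omega_j$, and let $\epsilon,\epsilon'$ be weights of $E_{\omega_i},E_{\omega_j}$ with $\lambda+\epsilon+\epsilon'\in W(\lambda+\omega)$. By \eqref{eq:fix}, evaluating the character $\omega$ gives $(\epsilon+\epsilon',\omega)=(\omega,\omega)$. As $\omega_i$ and $\omega_j$ lie in one chamber, this forces $\epsilon=\omega_i$ and $\epsilon'=\omega_j$. So the component of $y_{E_{\omega_i}}y_{E_{\omega_j}}$ in $\cS_{\bar\lambda,\overline{\lambda+\omega}}$ is
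\[
t(\lambda,\omega_i)\,t(\lambda+\omega_i,\omega_j).
\]
This is symmetric in $i$ and $j$, since the $y_E$ commute. Its composite with $\sigma_\omega\ot1$ is $u_iu_j$, so $u_iu_j=u_ju_i$. Hence $K\rtimes\Lambda$ acts on $K_\lambda\ot_ZL'$, naturally in the $\cS$-module $L'$.

\emph{Step 3: $\cN$ is finitely generated and torsion.} Let
\[
\cN_0=K_\lambda\ot_Z(\cS/\cS\p)=\cP_\lambda/\cP_\lambda\p.
\]
The eigenspace $\cP_{\lambda,\overline{\lambda+\nu}}$ has zero image in $\cN_0$ unless $\Sigma+\nu$ is a $W$-conjugate of $\Sigma$. Such $\nu$ form finitely many cosets of $\Lambda$. The eigenspaces are finite-dimensional by Corollary~\ref{cor:fin}, and $u_\mu$ maps $\cP_{\lambda,\overline{\lambda+\nu}}$ onto $\cP_{\lambda,\overline{\lambda+\nu+\mu}}$. So $\cN_0$ is finitely generated over $K\rtimes\Lambda$.

The simple module $L$ has countable dimension, so $\End_\cS(L)=\C$. The subspace $Zm\subset L$ is infinite-dimensional and annihilated by $\p$. By the Jacobson density theorem, any $j$ linearly independent vectors in it define a surjection $\cS/\cS\p\to L^{\oplus j}$. Thus $\cN^{\oplus j}$ is a quotient of $\cN_0$ for every $j$. It follows that $\cN$ is finitely generated and has rank zero.

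\emph{Step 4: the twist.} By assumption there is a bijection $\phi$ of $L$ with $\phi(al)=B^k(a)\phi(l)$ for $a\in\cS$ and $l\in L$. Since $B$ fixes $Z$, it induces a $K$-linear automorphism of $\cN$. By \eqref{eq:Bt},
\[
\phi\,u_i=\big(\lambda^{\omega_i}q^{(\omega_i,\omega_i)}\big)^ku_i\,\phi,
\]
which implies \eqref{eq:phi}. Lemma~\ref{lem:torus} now gives $\cN=0$, contradicting Step 1.
\end{proof}

\section{Equivariant modules and mapping class group representations}\label{sec:mcg}

The remaining statements of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). Theorem~\ref{thm:twist}, applied to $M$ and $A^*M$, shows that (b) implies (c). Corollary~\ref{cor:finite} gives the equivalence of (c) and (d), and the last assertion. Finally, $\Gamma$ does not change the spaces $M(V)$. So it permutes the finitely many finite simple modules with $M(V)\neq0$, and (d) implies (a).
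\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group $\Gamma$ permutes the composition factors of an equivariant module $M$ of finite length. They are finite by Theorem~\ref{thm:main}, and hence so is $M$. The actions of $\Gamma$ and $B_n(T^2\backslash disc)$ on $M(V^{\ot n})$ are compatible by \cite[\S4]{BJ}.

Conversely, let $M$ be finite and simple. Its stabilizer has finite index in $\Gamma$, so it contains a finite index subgroup $\Gamma'=F\times\langle A^{4l}\rangle$ with $F$ free. The central element $A^4$ is the twist along the boundary of the fixed disc, or its inverse. It acts on $\cT$ by conjugation by the ribbon twists of the objects $V$, or their inverses. These twists give an isomorphism $(A^{4l})^*M\cong M$. It commutes with every isomorphism $\gamma^*M\cong M$, because $\Gamma$ fixes the morphisms coming from $\cA$. Choosing such isomorphisms for free generators of $F$ thus makes $M$ equivariant for $\Gamma'$. The induced $\Gamma$-equivariant module has finite length and contains $M$.
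\end{proof}

We end with a source of examples. Recall that $w\in W$ is \emph{elliptic} if it fixes no nonzero weight.

\begin{prop}\label{prop:ex}
Let $\lambda\in T$ satisfy $\lambda^\alpha\notin q^{(\alpha,\alpha)\Z}$ for every root $\alpha$, and let $w\in W_\lambda$ be elliptic. Then there is a nonzero finite module $M$ with
\[
\dim M(V)=\sum_{\nu\in\nu_w+(w-1)P}\dim V[\nu].
\]
\end{prop}

\begin{proof}
By the Shapovalov determinant formula \cite{Jo}, all the $\Delta(\lambda+\mu)$ are simple, so category $\mathcal O$ on this coset is semisimple. Hence \eqref{eq:ev} is bijective at each point $\lambda+\mu$. Put $\chi=\bar\lambda$. Modulo $\m_\chi$, the projective functors starting at $\chi$ then form a semisimple category. Its simple objects $\Theta_\mu$, $\mu\in P$, are characterized by $\Delta(\lambda)\Theta_\mu=\Delta(\lambda+\mu)$, and they are invertible.

The left and right maximal ideals therefore generate the same ideal of morphisms between projective functors, and we may divide by it. The symbols $[\Phi,f]$ of the quotient define a category whose objects are the projective functors with equal source and target. One of them is $\Theta=\Theta_{\nu_w}$. Let $M(V)$ be the direct sum over $\chi'$ of the spaces of morphisms from $\Theta$ to $V_{\chi'\chi'}$ in this category. Morphisms of $\cT$ act through their components, so $M$ is a module. By semisimplicity,
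\[
M(V)=\bigoplus_{\mu\in P}\Hom(\Theta_\mu^{-1}\Theta\Theta_\mu,V_{\chi_\mu\chi_\mu})/\m_{\chi_\mu},\qquad\chi_\mu=\overline{\lambda+\mu}.
\]
The right action of $z\in Z$ on $\Theta_\mu$ is given by the germ of $z(\,\cdot+\mu)$ at $\lambda$, or equivalently by that of $z(\,\cdot+w\mu)$ at $w\lambda$. So $\Delta(w\lambda)\Theta_\mu=\Delta(w\lambda+w\mu)$, and $\Theta_\mu^{-1}\Theta\Theta_\mu$ sends $\Delta(\lambda+\mu)$ to $\Delta(\lambda+\nu_w+w\mu)$. The summand indexed by $\mu$ thus has the dimension of $V[\nu_w+w\mu-\mu]$. As $w-1$ is injective, the formula follows.
\end{proof}

\begin{rmk}
For $G=SL_r$, take $\lambda_0=1$ and $x=\rho/r$ in \eqref{eq:dec}. The group $W_\lambda$ contains a Coxeter element $w$ for which $\nu_w$ is a weight of $V=\C^r$, and $(w-1)P=Q$. So $\dim M(V^{\ot n})=r^n$ for $n\equiv1\pmod r$. We expect the resulting braid group representations to agree with those arising from \cite{E,CEE}.

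For $G=E_8$, let $w$ be elliptic of order $5$, so that $Q/(w-1)Q\cong(\Z/5)^2$. Choose $\lambda_0\in T^w$ and $x\in(w-1)^{-1}P$ such that $\alpha\mapsto\lambda_0^\alpha$ and $\alpha\mapsto e^{2\pi i(x,\alpha)}$ are independent characters of this group. No root lies in $(w-1)Q$, because $|(w-1)v|>|v|$ for $v\neq0$. So Proposition~\ref{prop:ex} applies to $\lambda=\lambda_0+x$.

In both cases, Corollary~\ref{cor:main} applied to a simple subquotient gives a nonzero $\slz$-equivariant quantum $D$-module of finite length.
\end{rmk}

\end{document}
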